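\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\proofname}{PROOF}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi}).}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Prim}{Prim}

\title{The C$^*$-Algebra of Wiener--Hopf Operators\\ Determines the Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isomorphism problem for the C$^*$-algebras generated by Wiener--Hopf operators on convex cones. Two such algebras are isomorphic if and only if the cones are linearly isomorphic. In fact, the cone can be reconstructed from the topology of the spectrum alone. No regularity of the boundary is assumed. We also show that the transformations of symbols induced by isomorphisms are exactly the order isomorphisms for the dual cones, so that they are affine unless a half-line splits off. Finally, we solve the isomorphism problem for discrete and semi-discrete cones.
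\end{abstract}

\section{Introduction}

\subsection{The Classical Wiener--Hopf Algebra}

For $f\in L^1(\R)$, let $W_f$ be the compression to $L^2(0,\infty)$ of the convolution by $f$. These operators generate the classical Wiener--Hopf algebra $\W(\R_{\geq0})$. The symbol of $W_f$ is the function $\sigma(W_f)(\xi)=\int f(x)e^{ix\xi}\,dx$. The next theorem shows that the algebra retains the topology and the orientation of the line on which the symbols live, and nothing else.

\begin{thm}[\cite{GK,BDF}]\label{classical}\
\begin{enumerate}
\item The symbol extends to a surjective $*$-morphism $\sigma:\W(\R_{\geq0})\to C_0(\R)$, whose kernel is the ideal $\mathbb K$ of compact operators. If $1+\sigma(a)$ has no zeros, then $1+a$ is Fredholm, and its index is minus the winding number of $1+\sigma(a)$.
\item Let $g$ be a homeomorphism of $\R$. There is an automorphism $\alpha$ of $\W(\R_{\geq0})$ with $\sigma(\alpha(a))\circ g=\sigma(a)$ for all $a$ if and only if $g$ is increasing.
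\end{enumerate}
\end{thm}

In (ii), necessity holds because automorphisms are spatial and hence preserve the index. Sufficiency comes from the theorem of Brown, Douglas and Fillmore that an essentially unitary operator of index $-1$ is unitarily equivalent to a compact perturbation of the shift.

\subsection{The Multivariate Isomorphism Problem}

Let $X\neq0$ be a finite-dimensional real vector space with inner product $(x:y)$. Throughout, $\Omega\subset X$ is a closed convex cone which is \emph{pointed} (it contains no line) and \emph{solid} (it has interior points). Its dual cone $\Omega^*=\{\xi\mid(\xi:\Omega)\geq0\}$ has the same properties. The \emph{Wiener--Hopf algebra} $\W(\Omega)$ is the C$^*$-algebra generated on $L^2(\Omega)$ by the operators
\[
W_fu(x)=\int_\Omega f(x-y)u(y)\,dy\ ,\qquad f\in L^1(X)\ .
\]
It contains $\mathbb K$, and its abelianisation is the symbol map $\sigma:\W(\Omega)\to C_0(X)$, $W_f\mapsto\hat f$. Let $\Omega'\subset X'$ be a second cone of this kind. Any isomorphism $\alpha:\W(\Omega)\to\W(\Omega')$ induces a homeomorphism $h:X\to X'$ such that $\sigma(\alpha(a))\circ h=\sigma(a)$. We call $h$ the \emph{symbol transformation} of $\alpha$. We consider the following questions.
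\begin{enumerate}
\item[(1)] When are $\W(\Omega)$ and $\W(\Omega')$ isomorphic?
\item[(2)] How much of the cone is encoded in the spectrum of $\W(\Omega)$?
\item[(3)] Which homeomorphisms are symbol transformations?
\end{enumerate}

Most of the literature proceeds from the cone to the algebra. The discrete half-space and quarter plane were analysed in \cite{CDSS,DH}, and the Lorentz cones in \cite{BC,BCK}. Upmeier \cite{U1,U2} developed the structure and index theory for symmetric cones, and Dynin \cite{Dy} studied the representations and the spectral topology under a tangibility assumption. Muhly and Renault \cite{MR} introduced a groupoid model, which was extended to all cones by Nica \cite{Ni}, and to more general semigroups in \cite{HN,RS}. Our starting point is the work of Alldridge and Johansen \cite{AJ1,AJ2}. Under compactness assumptions on the set of faces of $\Omega^*$, they parametrise the spectrum by vector bundles over spaces of faces, and they compute the index maps between these strata.

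In the opposite direction, Alldridge \cite{Al} proved that for polyhedral cones, $\W(\Omega)$ determines the face lattice. Chirvasitu \cite{Ch} proved that a bounded symmetric domain is determined, among such domains, by the stable isomorphism class of its Hardy--Toeplitz algebra. These are the closest earlier results known to us. Both recover discrete data, and the usual invariants give no indication that more should be possible. For polyhedral cones, the strata and the index maps depend only on the face lattice, and for both polyhedral and symmetric cones the $K$-theory vanishes \cite{Al,Su}.

We prove that nevertheless the whole cone is an invariant of the algebra, and even of its primitive ideal space. This answers (1) and (2) for all cones.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item There is a linear isomorphism $T:X\to X'$ with $T\Omega=\Omega'$.
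\item $\W(\Omega)$ and $\W(\Omega')$ are isomorphic.
\item $\W(\Omega)$ and $\W(\Omega')$ are stably isomorphic.
\item $\W(\Omega)/\mathbb K$ and $\W(\Omega')/\mathbb K$ are isomorphic.
\item $\Prim\W(\Omega)$ and $\Prim\W(\Omega')$ are homeomorphic.
\end{enumerate}
\end{thm}

Since the algebras are separable, (v) says that their lattices of closed ideals are isomorphic. In particular, it holds if their spectra are homeomorphic.

As to (3), order $X$ by letting $\xi\leq\eta$ if $\eta-\xi\in\Omega^*$, and order $X'$ similarly. We say that $\Omega$ \emph{has a half-line factor} if it is linearly isomorphic to a product $\Omega_0\times\R_{\geq0}$, where $\Omega_0=0$ is allowed. The flexibility seen in Theorem \ref{classical} is confined to such factors.

\begin{thm}\label{symbol}
A homeomorphism $h:X\to X'$ is the symbol transformation of an isomorphism $\W(\Omega)\to\W(\Omega')$ if and only if it is an order isomorphism. If $\Omega$ has no half-line factor, these are exactly the maps $\xi\mapsto A\xi+\eta$, where $\eta\in X'$ and $A$ is a linear isomorphism with $A\Omega^*=\Omega'^*$.
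\end{thm}

Finally, let $G\subset X$ be a closed subgroup which spans $X$, so that $G\cong\R^p\times\Z^q$. Its identity component $G_0$ is a linear subspace. We call $G$ \emph{admissible} for $\Omega$ if $\Omega\cap G_0$ spans $G_0$. This holds for $G=X$ and for every lattice. It ensures that the semigroup $S=G\cap\Omega$ has dense interior in $G$, as is assumed in \cite{MR,RS}. The algebra $\W(S)$ is generated by the compressions $W_f$ to $L^2(S)$ of the convolutions by $f\in L^1(G)$. For a lattice, it is the Toeplitz algebra, or reduced semigroup C$^*$-algebra, of $S$.

\begin{thm}\label{discrete}
Let $G$ and $G'$ be admissible for $\Omega$ and $\Omega'$. Then $\W(G\cap\Omega)$ and $\W(G'\cap\Omega')$ are isomorphic if and only if there is a linear isomorphism $T:X\to X'$ with $TG=G'$ and $T\Omega=\Omega'$.
\end{thm}

Here the cones need be neither rational nor polyhedral. For $G=\Z^2$, the theorem classifies the quarter-plane algebras studied by Park \cite{Pa}.

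The proof of Theorem \ref{main} runs as follows. The closed points of $\Prim\W(\Omega)$ form a copy of $X$, and the closure of any point meets this copy in an affine subspace. Among these subspaces are all lines parallel to extreme rays of $\Omega^*$. An argument from the Alexandrov--Zeeman theory of causal maps shows that a homeomorphism preserving the lines which occur is affine, apart from half-line factors. This recovers the generators of $\Omega^*$, but only up to sign, and reversing some generators of a cone can change its isomorphism class. We settle the signs by a result of convex geometry, Proposition \ref{signs}, which uses the subspaces of higher dimension. For Theorems \ref{symbol} and \ref{discrete}, the signs are supplied by index theory instead.

\section{The Spectrum of the Wiener--Hopf C$^*$-Algebra}

We write $\Span A$ for the linear span and $A^\circ$ for the interior of $A\subset X$. We abbreviate $K=\Omega^*$, and set $H_e=\{x\mid(x:e)\geq0\}$. Primed letters refer to $\Omega'$. Standard facts on convex sets may be found in \cite{Ro}. In particular, every element of $K$ is a finite sum of vectors on extreme rays.

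\subsection{The Wiener--Hopf Groupoid and its Flats}

Fix an admissible group $G$, and let $S=G\cap\Omega$. A reader interested only in Theorems \ref{main} and \ref{symbol} may take $G=X$. Put
\[
N=G_0^\perp\quad\text{and}\quad\Gamma=\{\xi\in X\mid(\xi:G)\subset2\pi\Z\}\ .
\]
Then $\Gamma$ is a lattice in $N$, and $\widehat G=X/\Gamma$ by means of the characters $e^{i(\cdot\,:\xi)}$. We let $\hat f(\xi)=\int_Gf(x)e^{i(x:\xi)}\,dx$. For $G=X$, we have $N=\Gamma=0$.

Let $y\in\Omega^\circ$. Since $X/G$ is compact, there are $s_k\in G$ at bounded distance from $ky$. Every compact subset of $G$ lies in $S-s_k$ for large $k$. Hence $s_k\in S$ eventually, and $S-S=G$. Since $s_k/k\to y$, we also have
\begin{equation}\label{dualS}
K=\{\xi\mid(\xi:S)\geq0\}\ .
\end{equation}

The closed subsets of $G$ form a compact metrisable space for the Fell topology, that is, for Painlev\'e--Kuratowski convergence. Let $M$ be the set of non-void limits of translates of $S$. It is a locally compact $G$-space. Every $C\in M$ satisfies $C+S\subset C$, so $C-s_k\to G$. Thus the fixed point $G\in M$ lies in every orbit closure. For $G=X$, the space $M$ is, up to reflection, the space $\overline X\setminus\{\varnothing\}$ of \cite{AJ1}.

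We use two known theorems. The first is due to \cite{MR,Ni,HN}; see \cite[\S~2.1]{AJ1} for $G=X$ and \cite[\S\S~5, 6]{RS} in general.

\begin{thm}\label{groupoid}
The algebra $\W(S)$ is the C$^*$-algebra of the restriction of the groupoid $M\rtimes G$ to $\{C\in M\mid0\in C\}$. Its regular representation at $C$ sends $W_f$ to the compression to $L^2(C)$ of the convolution by $f$. The restricted groupoid is equivalent to $M\rtimes G$, so that $\W(S)$ is Morita equivalent to $C_0(M)\rtimes G$.
\end{thm}

For $C=G$, one obtains the symbol map $\sigma:\W(S)\to C_0(\widehat G)$. Let $G_C$ be the stabiliser of $C\in M$, and $G_C^\perp\subset\widehat G$ its annihilator. The second theorem holds for every second countable locally compact transformation group with Abelian $G$.

\begin{thm}[{Williams \cite{W1}, \cite[th.~8.39]{W2}}]\label{williams}
Induction from the stabilisers gives a homeomorphism of $(M\times\widehat G)/{\sim}$, with the quotient topology, onto $\Prim(C_0(M)\rtimes G)$. Here $(C,\xi)\sim(D,\eta)$ if and only if $C$ and $D$ have the same orbit closure and $\xi-\eta\in G_C^\perp$.
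\end{thm}

We write $[C,\xi]$ for the corresponding point of $\Prim\W(S)$. Over the fixed point, the equivalence in Theorem \ref{groupoid} is the identity of the group $G$. Therefore $[G,\xi]$ is the kernel of the character $a\mapsto\sigma(a)(\xi)$. (The sign of $\xi$ is a matter of convention, since $\sim$ is invariant under $\xi\mapsto-\xi$.)

A subset of $\widehat G$ of the form $\xi+G_C^\perp$, where $C\in M$, will be called a \emph{flat}.

\begin{prop}\label{flats}
The closed points of $\Prim\W(S)$ are the points $[G,\xi]$. They form a closed subset homeomorphic to $\widehat G$, which the closure of $[C,\xi]$ meets in the flat $\xi+G_C^\perp$.

Consequently, any homeomorphism $\Prim\W(S)\to\Prim\W(S')$ restricts to a homeomorphism $\widehat G\to\widehat{G'}$ which induces a bijection between the flats.
\end{prop}

\begin{proof}
Let $O$ be the orbit of $C$, and $R=\overline O\times(\xi+G_C^\perp)$. For $D\in\overline O$ we have $G_D\supset G_C$, so the closed set $R$ is saturated for $\sim$. Its dense subset $O\times(\xi+G_C^\perp)$ lies in the class of $(C,\xi)$. Hence the image of $R$ is the closure of $[C,\xi]$. Since $G\in\overline O$, this closure is a point if and only if $C=G$, and it contains $[G,\eta]$ if and only if $\eta\in\xi+G_C^\perp$.

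The set $\{G\}\times\widehat G$ is closed and saturated, and $\sim$ is trivial on it. So it is mapped homeomorphically onto a closed subset of the quotient.
\end{proof}

If the homeomorphism comes from an isomorphism of algebras, its restriction to $\widehat G$ is the symbol transformation.

\subsection{Faces and Half-Spaces}

The space $M$ can be complicated, as the examples of \cite{Ni} show. We avoid describing it, and need only the following two lemmata. Part (i) of the first is contained in \cite{Ni} and \cite[\S~2.2]{AJ1}.

\begin{lem}\label{faces}
Let $G=X$.
\begin{enumerate}
\item Let $y\in\Omega$ and $F=K\cap y^\perp$. Then $F^*\in M$, and $\Span F$ is a flat.
\item Every flat through $0$ other than $X$ is disjoint from $K^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}[PROOF of (i)]
The sets $\Omega-ky$ increase with $k$, so they converge to the closure of $\Omega-\R_{\geq0}y$. This cone has the dual $F$, and hence equals $F^*$. Its stabiliser is $F^*\cap-F^*=F^\perp$.
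\end{proof}

\begin{proof}[PROOF of (ii)]
Let $C=\lim_k(\Omega-x_k)\in M$ have non-trivial stabiliser. Then $C$ is not a translate of $\Omega$, so $\|x_k\|\to\infty$. We may assume $x_k/\|x_k\|\to y$. Let $c\in C$, and write $c=\lim_k(\omega_k-x_k)$ with $\omega_k\in\Omega$. Then $\omega_k/\|x_k\|\to y$, so $y\in\Omega\setminus0$. For every $t\in\R$,
\[
c+ty=\lim\nolimits_k\bigl((1+t\|x_k\|^{-1})\,\omega_k-x_k\bigr)\in C\ .
\]
Thus $\R y\subset G_C$. The flat $G_C^\perp$ lies in $y^\perp$, which does not meet $K^\circ$.
\end{proof}

\begin{lem}\label{halfspace}
Let $G$ be admissible. If the unit vector $e$ spans an extreme ray of $K$, then $G\cap H_e\in M$.
\end{lem}

\begin{proof}
First, let $G=X$. If the ray is exposed, Lemma \ref{faces} (i) applies. By Straszewicz's theorem \cite[th.~18.6]{Ro} for a compact base of $K$, every extreme ray is a limit of exposed rays. Since $e\mapsto H_e$ is continuous, the assertion follows.

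Now let $G$ be arbitrary. By the first case and the compactness of $X/G$, there are $g_k\in G$ and $c\in\R$ such that $\Omega_k=\Omega-g_k$ converges to $\{(\cdot:e)\geq c\}$. We may assume that $G\cap\Omega_k=S-g_k$ converges to a set $C$. Any interior point of a limit of convex sets eventually belongs to these sets. Therefore $C\in M$ and
\begin{equation}\label{sandwich}
\{g\in G\mid(g:e)>c\}\subset C\subset\{g\in G\mid(g:e)\geq c\}\ .
\end{equation}
If $e\notin N$, the left-hand set is dense in the right-hand one, which is a translate of $G\cap H_e$, and we are done.

Let $e\in N$, so that $(\cdot:e)$ is locally constant on $G$. If $(G:e)$ is dense in $\R$, choose $v_k\in G$ such that $(v_k:e)$ decreases strictly to $c$. Then $C-v_k\to G\cap H_e$.

Otherwise, $(G:e)$ is infinite cyclic. Then $G\cap e^\perp$ spans $e^\perp$, and both outer sets in (\ref{sandwich}) are translates of $G\cap H_e$. So we may assume that both inclusions are strict. Then $e^\perp\neq0$, and after a translation, $c=0$ and $0\notin C$. For large $k$ we have $0\notin\Omega_k$, so some unit vector $z_k\in e^\perp$ is non-negative on $\Omega_k\cap e^\perp$. Since $G\cap e^\perp$ is open in $G$, any accumulation point $z$ of $(z_k)$ is non-negative on $C\cap e^\perp$. Choose $v\in G\cap e^\perp$ with $(z:v)>0$. Then $C+kv$ converges to the left-hand set in (\ref{sandwich}).
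\end{proof}

Let $e$ be any unit vector with $G\cap H_e\in M$. This set is stable under adding $S$, so $e\in K$ by (\ref{dualS}). Put $\Lambda=(G:e)$. If $e\notin N$, then $\Lambda=\R$. If $e\in N$, then $\Lambda$ is a free Abelian group of finite rank, to which we give the discrete topology. In either case, the surjection $G\to\Lambda$ splits, so $G\cap H_e\cong(G\cap e^\perp)\times\Lambda_{\geq0}$. Let $\W(\Lambda_{\geq0})$ be the algebra generated by the compressed convolutions on $L^2(\Lambda_{\geq0})$. We regard its symbols as functions on $\R$; they are almost periodic if $\Lambda$ is discrete.

The regular representation at $G\cap H_e$ maps $\W(S)$ into $C^*(G\cap e^\perp)\otimes\W(\Lambda_{\geq0})$. We follow it by the trivial character of the first factor. Given $\xi\in X$, we precede it by the \emph{modulation} $W_f\mapsto W_{e^{i(\cdot\,:\xi)}f}$, which is conjugation by a unitary multiplication operator. The result sends $W_f$ to the operator associated with the push-forward of $e^{i(\cdot\,:\xi)}f$ to $\Lambda$. Hence it is a surjective $*$-morphism
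\begin{equation}\label{pi}
\pi_{e,\xi}:\W(S)\to\W(\Lambda_{\geq0})\quad\text{with}\quad\sigma(\pi_{e,\xi}(a))(t)=\sigma(a)(\xi+te)\ .
\end{equation}

Now define
\[
E=\{e\in X\setminus N\mid\|e\|=1\ ,\ G\cap H_e\in M\}\subset K\ .
\]
An \emph{$E$-line} is a set $\xi+\R e$ with $\xi\in X$ and $e\in E$. For $G=X$, the set $E$ is compact, and it generates the convex cone $K$ by Lemma \ref{halfspace}.

\begin{prop}\label{lines}
The flats homeomorphic to $\R$ are exactly the images of the $E$-lines in $X/\Gamma$. For $e\in E$, the only primitive ideal whose flat is the image of $\xi+\R e$ is $\ker\pi_{e,\xi}$.
\end{prop}

\begin{proof}
The closed subgroups of $X/\Gamma$ homeomorphic to $\R$ are the images of the lines $\R e$, where $e\notin N$ is a unit vector. Such a subgroup equals $G_C^\perp$ if and only if $G_C=G\cap e^\perp$. This is the case for $C=G\cap H_e$.

Conversely, let $C\in M$ and $G_C=G\cap e^\perp$. Then $C=\{g\in G\mid(g:e)\in I\}$ for a closed set $I\neq\varnothing,\R$ with $I+(S:e)\subset I$. By admissibility, $e$ is not orthogonal to $\Omega\cap G_0$. Replacing $e$ by $-e$ if necessary, we have $(S:e)\supset\R_{\geq0}$. Then $I=[c,\infty[$ for some $c$. Thus $C$ is a translate of $G\cap H_e$, and $e\in E$. This proves the first assertion.

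Since $K$ is pointed, $-e\notin E$. So the flat determines the orbit of $C$ and the class of $\xi$ modulo $G_C^\perp$, and hence the point $[C,\xi]$. Finally, $\ker\pi_{e,\xi}$ is primitive since $\W(\R_{\geq0})$ acts irreducibly. By (\ref{pi}) and Theorem \ref{classical} (i), its flat is the image of $\xi+\R e$.
\end{proof}

\begin{rem}
The topology of the spectrum is finer than the one stated in \cite[\S~2.3, arXiv version]{AJ1}. For the latter, every character would lie in the closure of $\pi_{e,\xi}$, whereas by (\ref{pi}) only a line of characters does. The parametrisation of the strata in \cite{AJ1} is not affected by this. It is the way in which the strata are attached to each other that remembers the cone.
\end{rem}

\section{Reconstruction of the Cone}

\subsection{Homeomorphisms which Preserve Lines}

In this subsection, $E\subset X$ and $E'\subset X'$ are arbitrary spanning sets of unit vectors, contained in pointed closed convex cones $K$ and $K'$. Following Noll and Sch\"affer \cite{NS}, call $e\in E$ \emph{engaged} if $e\in\Span{E\setminus\{e\}}$. Let $X_0$ be the span of the engaged vectors. The remaining vectors $e_1,\dotsc,e_r$ are linearly independent modulo $X_0$, so
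\[
X=X_0\oplus\R e_1\oplus\dotsm\oplus\R e_r\ .
\]
A map $g:X\to X$ will be called \emph{diagonal} if
\[
g\Bigl(x_0+\sum\nolimits_it_ie_i\Bigr)=x_0+\sum\nolimits_ig_i(t_i)e_i\qquad(x_0\in X_0\,,\ t_i\in\R)
\]
for increasing homeomorphisms $g_i$ of $\R$ with $g_i(0)=0$. Such a map carries the span of any subset of $E$ onto itself. If $r=0$, it is the identity.

\begin{prop}\label{affine}
Let the homeomorphism $h:X\to X'$ induce a bijection between the $E$-lines and the $E'$-lines. Then $h=h(0)+A\circ g$, where $g$ is diagonal, and $A$ is a linear isomorphism such that $\{\R Ae\mid e\in E\}=\{\R e'\mid e'\in E'\}$.
\end{prop}

The main step is the following parallelogram law.

\begin{lem}\label{parallel}
For distinct $e,f\in E$, and all $x\in X$ and $s,t\in\R$,
\[
h(x+se+tf)-h(x+tf)=h(x+se)-h(x)\ .
\]
\end{lem}

\begin{proof}
The vectors $e$ and $f$ are independent, since $K$ is pointed. Put $p(s,t)=h(x+se+tf)$. The sets $\ell_t=p(\R,t)$ are pairwise disjoint $E'$-lines, and so are the sets $m_s=p(s,\R)$. We claim that all $\ell_t$ are parallel.

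The direction of $\ell_t$ depends continuously on $t$. If it is not constant, we can choose $t_0,t_1,t_2$ for which the directions are pairwise distinct. Let $q$ be the affine projection of $X'$ along $\ell_{t_2}$ onto a quotient vector space, normalised so that $q^{-1}(0)=\ell_{t_2}$. For $i=0,1$, it maps $\ell_{t_i}$ bijectively onto a line $L_i$ not containing $0$. The three points $p(s,t_i)$ lie on $m_s$, so
\[
q(p(s,t_1))=\lambda(s)\,q(p(s,t_0))\quad\text{for some }\lambda(s)\neq0\ .
\]
Hence $(\R\setminus0)\cdot L_0=(\R\setminus0)\cdot L_1$. Now $(\R\setminus0)\cdot L_i$ is the plane $\Span{L_i}$ with the parallel to $L_i$ through $0$ removed. So $L_0$ and $L_1$ are parallel lines in the same plane through $0$, and $\lambda$ is constant. Thus $p(s,t_1)$ is an affine function of $p(s,t_0)\in\ell_{t_0}$.

It follows that the vectors $d(s)=p(s,t_1)-p(s,t_0)$ fill out a point or a whole affine line. The first case is excluded, since $\ell_{t_0}$ and $\ell_{t_1}$ are not parallel. On the other hand, $d(s)$ is non-zero and parallel to $m_s$, so it lies in $K'\setminus0$ or in $-K'\setminus0$. By connectedness, the same alternative holds for all $s$. Then $K'$ contains a line, a contradiction.

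This proves the claim. By symmetry, all $m_s$ are parallel, too. The vector $p(s,t)-p(0,t)-p(s,0)+p(0,0)$ is therefore parallel to both $\ell_0$ and $m_0$. These lines are distinct and meet, so the vector is zero.
\end{proof}

\begin{proof}[PROOF of Proposition \ref{affine}]
Let $\Delta_v(x)=h(x+v)-h(x)$. By Lemma \ref{parallel}, for $e\in E$ and $v\in\R e$, the function $\Delta_v$ is invariant under translation by $\Span{E\setminus\{e\}}$. If $e$ is engaged, it is thus constant. The vectors $v$ for which $\Delta_v$ is constant form a group, on which $v\mapsto h(v)-h(0)$ is additive. This group contains $X_0$. By continuity, there is a linear map $A_0$ with $h(x+x_0)=h(x)+A_0x_0$ for all $x\in X$, $x_0\in X_0$.

Next, $h$ maps $\R e_i$ homeomorphically onto a line. So $h(te_i)-h(0)=g_i(t)a_i$ for a vector $a_i$ and an increasing homeomorphism $g_i$ fixing $0$. By the invariance of $\Delta_{te_i}$,
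\[
h\Bigl(x_0+\sum\nolimits_it_ie_i\Bigr)=h(0)+A_0x_0+\sum\nolimits_ig_i(t_i)a_i\ .
\]
Extend $A_0$ to a linear map $A$ by $Ae_i=a_i$. Then $h=h(0)+A\circ g$, and $A$ is bijective since $h$ and $g$ are. For $e\in E$ we have $h(\R e)=h(0)+\R Ae$, and these are all the $E'$-lines through $h(0)$.
\end{proof}

\begin{rem}
The use of a doubly ruled surface in Lemma \ref{parallel} is Zeeman's idea \cite{Ze}. For order isomorphisms, the passage from the parallelogram law to affinity is found in \cite{Ale,NS}, and the diagonal form is due to Artstein-Avidan and Slomka \cite{AS1}; see also \cite{AS2,LGI}. We have given the proofs because our $h$ need not preserve the order, and the vectors in $E$ need not be extreme.
\end{rem}

\subsection{Reversal of Generators}

The map $A$ sends each $e\in E$ into $K'$ or into $-K'$. This alone does not make the cones isomorphic. For example, take six vectors spanning $\R^5$, subject to the single relation $v_1+v_2+v_3=v_4+v_5+v_6$. They span the extreme rays of a pointed cone with nine facets. If $v_3$ is replaced by $-v_3$, they span the extreme rays of a pointed cone with eight facets. The following proposition shows that a reversal which respects the boundary must come from a direct decomposition.

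\begin{prop}\label{signs}
Let $K_+,K_-\subset X$ be closed convex cones such that $K=K_++K_-$ is closed, pointed and solid. Put $\widetilde K=K_+-K_-$, and assume that
\begin{equation}\label{star}
a\in K_+\ ,\ b\in K_-\ ,\ a+b\in\partial K\quad\Longrightarrow\quad a-b\notin\widetilde K^\circ\ .
\end{equation}
Then $X=\Span{K_+}\oplus\Span{K_-}$.
\end{prop}

Write $X_\pm=\Span{K_\pm}$, so that $X=X_++X_-$. Choose $a_0$ and $b_0$ in the relative interiors of $K_+$ and $K_-$, respectively. Then $a_0-b_0\in\widetilde K^\circ$. We first prove a weaker statement.

\begin{lem}\label{weak}
Under these assumptions, $K_-\cap X_+=0$ and $K_+\cap X_-=0$.
\end{lem}

\begin{proof}
The assumptions are symmetric in $K_+$ and $K_-$, so we consider only the first equation. Suppose that $0\neq v\in K_-\cap X_+$. Since $K$ is closed and pointed, there is $z$ with $(z:k)\geq\|k\|$ for all $k\in K$.

For $0<t\leq1$, the ray $a_0+tb_0-\R_{\geq0}v$ starts in $K$, and it leaves $K$ because $(z:v)>0$. So there are $s_t\geq0$, $a_t\in K_+$ and $b_t\in K_-$ with
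\[
a_0+tb_0-s_tv=a_t+b_t\in\partial K\ .
\]
Pairing with $z$ gives $\|b_t\|\leq(z:a_0+b_0)$. Hence $b_t$ converges to some $w\in K_-$ along a sequence $t\to0$. The vectors
\[
w_t=b_t-tb_0=a_0-s_tv-a_t
\]
lie in $X_+$ and have the same limit, so $w\in X_+$. Fix $t$ in the sequence so small that
\[
a'=a_0-w_t+w=a_t+s_tv+w
\]
lies in the relative interior of $K_+$.

By (\ref{star}), the convex cone $\widetilde K$ has a supporting hyperplane at $a_t-b_t$. That is, some $y\neq0$ is non-negative on $K_+$, non-positive on $K_-$, and orthogonal to $a_t-b_t$. It is then orthogonal to both $a_t$ and $b_t$. Since $v,w\in K_-$,
\[
(y:a')=s_t(y:v)+(y:w)\leq0\ .
\]
As $a'$ is relatively interior to $K_+$, this forces $y\perp X_+$. But then $t(y:b_0)=(y:b_t-w_t)=0$, which forces $y\perp X_-$. Thus $y=0$, a contradiction.
\end{proof}

\begin{proof}[PROOF of Proposition \ref{signs}]
Suppose that $V=X_+\cap X_-\neq0$. The sets
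\[
B_+=(K_+-a_0)\cap V\quad\text{and}\quad B_-=(K_--b_0)\cap V
\]
are closed convex neighbourhoods of $0$ in $V$. Their recession cones $K_\pm\cap V$ vanish by Lemma \ref{weak}, so they are compact. Multiplying $b_0$ by a positive number multiplies $B_-$ by the same number. We may therefore arrange that $B_+\subset B_-$, and that some $u\in B_+$ lies on the boundary of $B_-$ in $V$.

Let $a=a_0+u\in K_+$ and $b=b_0+u\in K_-$. Then $a-b=a_0-b_0\in\widetilde K^\circ$, so $a+b\in K^\circ$ by (\ref{star}). Hence there are $\mu>1$, $a'\in K_+$ and $b'\in K_-$ such that $a_0+b_0+2\mu u=a'+b'$. That is,
\[
2\mu u=(a'-a_0)+(b'-b_0)\ .
\]
The summands lie in $X_+$ and $X_-$, and their sum lies in $V$. So both lie in $V$, and thus in $B_+$ and $B_-$, respectively. Since $B_+\subset B_-$, convexity gives $\mu u\in B_-$. This is impossible for a boundary point $u$ and $\mu>1$.
\end{proof}

\subsection{The Isomorphism Theorem}

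\begin{proof}[PROOF of Theorem \ref{main}]
Assume (i). The unitary $u\mapsto|\det T|^{-1/2}\,u\circ T^{-1}$ conjugates $W_f$ to $W_{f'}$, where $f'=|\det T|^{-1}f\circ T^{-1}$. This proves (ii) and (iv). Plainly, (ii) implies (iii), and (iii) implies (v). Every non-zero closed ideal of $\W(\Omega)$ contains $\mathbb K$. So the ideal lattice of $\W(\Omega)$ arises from that of $\W(\Omega)/\mathbb K$ by adjoining a least element, and (iv) implies (v).

Now assume (v), and let $E$ be as in section 2.2, for $G=X$. Proposition \ref{flats} gives a homeomorphism $h:X\to X'$ which induces a bijection between the flats. By Proposition \ref{lines}, it induces a bijection between the $E$-lines and the $E'$-lines. Write $h=h(0)+A\circ g$ as in Proposition \ref{affine}.

The set $E$ is the disjoint union of the compact sets $E_\pm=\{e\in E\mid Ae\in\pm K'\}$. Let $K_\pm$ be the convex cones they generate, the void set generating $0$. These cones are closed, since the convex hull of $E_\pm$ is compact and does not contain $0$. As $E$ generates $K$ and $E'$ generates $K'$,
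\[
K=K_++K_-\quad\text{and}\quad K'=A(K_+-K_-)\ .
\]

We check (\ref{star}). Let $a\in K_+$, $b\in K_-$ and $a+b\in\partial K$. Some $y\in\Omega\setminus0$ is orthogonal to $a+b$, and then $a,b\in F=K\cap y^\perp$. The face $F$ is generated by $E\cap F$, so $g(\Span F)=\Span F$. By Lemma \ref{faces} (i), $\Span F\neq X$ is a flat. Hence $h(\Span F)=h(0)+A\Span F$ is a flat other than $X'$, and so is its translate $A\Span F$. By Lemma \ref{faces} (ii), $A(a-b)\notin K'^\circ$, as required.

By Proposition \ref{signs}, there is a linear involution $J$ of $X$ which is $1$ on $K_+$ and $-1$ on $K_-$. Then $AJK=K'$, and the inverse transpose of $AJ$ maps $\Omega$ onto $\Omega'$.
\end{proof}

\begin{cor}
Among the cones over convex pentagons, there are continuum many whose Wiener--Hopf algebras have pairwise non-homeomorphic spectra.
\end{cor}

\begin{proof}
Fix four vertices and let the fifth vary in an open set. A linear isomorphism of the cones induces a projective map taking vertices to vertices. The four vertices which it sends to the fixed ones can be chosen in finitely many ways, and this choice determines the map. So each isomorphism class contains only finitely many members of the family.
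\end{proof}

All of these algebras have the same subquotients and the same index maps, and they are $KK$-contractible \cite{Al}. Thus these invariants do not classify Wiener--Hopf algebras, and Alldridge's theorem on the face lattice has no converse.

\section{Indices and Symbol Transformations}

\subsection{The Order on the Symbol Space}

We return to admissible groups $G$ and $G'$. A symbol transformation $X/\Gamma\to X'/\Gamma'$ lifts to a homeomorphism $h:X\to X'$ of the universal covers. We call $h$ a \emph{lifted symbol transformation}. Two further lemmata are needed.

\begin{lem}\label{orient}
A lifted symbol transformation $h$ induces a bijection between the $E$-lines and the $E'$-lines. If $h(\xi+te)=h(\xi)+\varphi(t)e'$, where $e\in E$ and $e'\in E'$, then $\varphi$ is increasing.
\end{lem}

\begin{proof}
By Proposition \ref{lines}, the $E$-lines are the components of the inverse images in $X$ of the flats homeomorphic to $\R$. So the first assertion follows from Proposition \ref{flats}. By the uniqueness in Proposition \ref{lines}, the given isomorphism maps $\ker\pi_{e,\xi}$ onto $\ker\pi_{e',h(\xi)}$. It therefore induces an automorphism of $\W(\R_{\geq0})$, whose symbol transformation is $\varphi$, by (\ref{pi}). Now apply Theorem \ref{classical} (ii).
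\end{proof}

\begin{lem}\label{mult}
There are $u_k\in L^1(G)$ such that $aW_{u_k}\to a$ and $W_{u_k}a\to a$ for all $a\in\W(S)$. For $s\in S$, the translation $\tau_s$ on $L^2(S)$ is an isometric multiplier of $\W(S)$, with symbol $e^{i(s:\,\cdot)}$.
\end{lem}

\begin{proof}
By admissibility, there are $u_k\geq0$ of integral $1$ whose supports lie in $S$ and shrink to $0$. The operators $b_k=W_{u_k}$ are contractions, and $W_fb_k=W_{f*u_k}\to W_f$. Hence $ab_k\to a$ for all $a\in\W(S)$. Then also $b_ka\to a$, because
\[
(b_ka-a)^*(b_ka-a)\leq2a^*a-a^*b_ka-a^*b_k^*a\to0\ .
\]
Finally, $W_f\tau_s=W_{f*\delta_s}$ and $\tau_sb_k=W_{\delta_s*u_k}$. So $a\tau_s$ and $\tau_sa=\lim_k\tau_sb_ka$ lie in $\W(S)$. The first of these identities also gives the symbol.
\end{proof}

\begin{proof}[PROOF of Theorem \ref{symbol}]
Let $h$ be a symbol transformation. By Lemma \ref{orient}, $h(\xi)\leq h(\xi+te)$ for $e\in E$ and $t\geq0$. Since $E$ generates $K$, the map $h$ preserves the order. The same applies to $h^{-1}$.

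Conversely, let the homeomorphism $h$ be an order isomorphism. If $v$ spans an extreme ray of $K$, then the order interval $[0,v]$ is a line segment, and totally ordered. Suppose on the other hand that $v\in K\setminus0$ and $[0,v]$ is totally ordered. For $w\in[0,v]$, the sets of $\lambda\in[0,1]$ with $\lambda v\leq w$ and with $\lambda v\geq w$ are closed, non-void, and cover $[0,1]$. So they meet, and $v$ spans an extreme ray.

Hence $h$ and $h^{-1}$ map segments in extreme directions onto such segments. They therefore induce a bijection between the lines in extreme directions. Apply Proposition \ref{affine} to the sets of extreme unit vectors, and write $h=h(0)+A\circ g$. We have
\[
K=(K\cap X_0)\oplus\R_{\geq0}e_1\oplus\dotsm\oplus\R_{\geq0}e_r\ .
\]
Thus $g$ is an order automorphism, and consequently $AK=K'$. If $\Omega$ has no half-line factor, then $r=0$, and $h$ is affine.

It remains to realise $h$. Translations are the symbol transformations of the modulations, and $A$ is that of the change of variables $T=(A^t)^{-1}$. As to $g$, after a change of variables we may assume that the above decomposition is orthogonal, so that $\Omega=\Omega_0\times\R_{\geq0}^r$. Then
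\[
\W(\Omega)=\W(\Omega_0)\otimes\W(\R_{\geq0})\otimes\dotsm\otimes\W(\R_{\geq0})\ .
\]
Indeed, the left-hand side is generated by the operators $W_{f_0}\otimes\dotsm\otimes W_{f_r}$. It thus contains all tensor products of words of equal length in the generators, and Lemma \ref{mult} allows us to lengthen any word up to an arbitrarily small error. Theorem \ref{classical} (ii), applied to $g_1,\dotsc,g_r$, now gives an automorphism with symbol transformation $g$.
\end{proof}

\begin{cor}
If $\Omega$ has no half-line factor, then
\[
\operatorname{Aut}\W(\Omega)=\operatorname{Aut}_\sigma\W(\Omega)\rtimes\bigl(X\rtimes\mathrm{GL}(\Omega^*)\bigr)\ ,
\]
where $\operatorname{Aut}_\sigma$ is the group of automorphisms which fix all symbols, and $\mathrm{GL}(\Omega^*)$ is the group of linear automorphisms of $\Omega^*$.
\end{cor}

\begin{proof}
The automorphism constructed above for an affine $h$ is given by $W_f\mapsto W_{f'}$, where $\widehat{f'}\circ h=\hat f$. It depends homomorphically on $h$.
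\end{proof}

\subsection{Discrete and Semi-Discrete Cones}

For $e\in N$, the line $\R e$ winds around a torus in $\widehat G$, and the flats do not in general detect its direction. We recover it from the real-valued index. Recall that an invertible almost periodic function $\psi$ on $\R$ has a \emph{mean motion} $\lim_{t\to\infty}t^{-1}\arg\psi(t)$.

\begin{lem}\label{motion}
Let $\Lambda\neq0$ be a subgroup of $\R$, with the discrete topology. The symbol of any isometry in $\W(\Lambda_{\geq0})$ has non-negative mean motion.
\end{lem}

\begin{proof}
By \cite{Do}, any two representations of $\Lambda_{\geq0}$ by non-unitary isometries generate canonically isomorphic C$^*$-algebras. So $\W(\Lambda_{\geq0})$ embeds, preserving symbols, into the C$^*$-algebra generated by the translations of $L^2(0,\infty)$. By \cite{CDSS}, the latter has a faithful representation in a factor of type II$_\infty$, in which any element with invertible symbol is Fredholm in the sense of Breuer, with index equal to minus the mean motion of the symbol. An isometry has unimodular symbol and zero kernel, so its index is defined and non-positive.
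\end{proof}

\begin{proof}[PROOF of Theorem \ref{discrete}]
Sufficiency follows by a change of variables. Conversely, let $\alpha:\W(S)\to\W(S')$ be an isomorphism, with lifted symbol transformation $h$. Since $h$ is a homeomorphism, $\dim X=\dim X'$. Composing with a modulation, we may assume $h(0)=0$.

There is a group isomorphism $B:\Gamma\to\Gamma'$ such that $h(\xi+\gamma)=h(\xi)+B\gamma$. It extends to a linear isomorphism $B:N\to N'$. The function $h-B$ on $N$ is $\Gamma$-periodic, and hence bounded. We treat the directions inside and outside $N$ separately, and then combine them.

First, we claim that $B(K\cap N)=K'\cap N'$. By admissibility, $K\cap N=K\cap y^\perp$ for any $y$ in the relative interior of $\Omega\cap G_0$. So $K\cap N$ is a face, and it is generated by the extreme unit vectors of $K$ which it contains. Let $e$ be one of these, and let $s\in S'$. By Lemma \ref{mult}, $\alpha^{-1}(\tau_s)$ is an isometric multiplier of $\W(S)$ with symbol $e^{i(s:h(\cdot))}$. By Lemma \ref{halfspace}, the surjection $\pi_{e,0}$ is defined. It extends to multipliers, and its range $\W(\Lambda_{\geq0})$ is unital. We obtain an isometry in $\W(\Lambda_{\geq0})$ with symbol
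\[
t\mapsto e^{i(s:h(te))}\ .
\]
Its mean motion is $(s:Be)$, which is non-negative by Lemma \ref{motion}. Hence $Be\in K'$ by (\ref{dualS}). The claim follows on applying the same argument to $\alpha^{-1}$.

Next, let $Y=\Span E$. This is the set of points which can be reached from $0$ by finitely many steps along $E$-lines. So $h(Y)=Y'$, by Lemma \ref{orient}. By Proposition \ref{affine}, $h|Y=A\circ g$, where $A:Y\to Y'$ is a linear isomorphism and $g$ is diagonal for a decomposition $Y=Y_0\oplus\R e_1\oplus\dotsm\oplus\R e_r$. By Lemma \ref{orient}, $A$ maps the rays spanned by $E$ onto those spanned by $E'$.

We now adjust $A$ so that it agrees with $B$ on $Y\cap N$. Let $\xi=\xi_0+\sum_it_ie_i$ lie in $Y\cap N$. Then $Ag(\rho\xi)-\rho B\xi$ is bounded for $\rho\in\R$. Hence $B\xi\in Y'$, and writing $A^{-1}B\xi=\xi_0'+\sum_it_i'e_i$, we find that
\[
\xi_0'=\xi_0\quad\text{and}\quad\sup\nolimits_\rho|g_i(\rho t_i)-\rho t_i'|<\infty\ .
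\]
If $t_i\neq0$ for some $\xi\in Y\cap N$, then $g_i(\rho)-\lambda_i\rho$ is bounded for a unique $\lambda_i$. We have $\lambda_i>0$, because $g_i$ is increasing and unbounded. For the other indices $i$, put $\lambda_i=1$. In either case, $t_i'=\lambda_it_i$ for all $\xi\in Y\cap N$. Let $D$ be the linear automorphism of $Y$ which fixes $Y_0$ pointwise and multiplies $e_i$ by $\lambda_i$. Then $AD=B$ on $Y\cap N$, and $D$ preserves each ray spanned by $E$.

By Lemma \ref{halfspace}, the cone $K$ is generated by $E$ and $K\cap N$. In particular, $X=Y+N$, and similarly for $X'$. So there is a linear map $L:X\to X'$ which equals $AD$ on $Y$ and $B$ on $N$. It is surjective, hence bijective, and it satisfies $LK=K'$ and $L\Gamma=\Gamma'$. Since $G=\{x\mid(x:\Gamma)\subset2\pi\Z\}$, the map $T=(L^t)^{-1}$ satisfies $TG=G'$ and $T\Omega=\Omega'$.
\end{proof}

\begin{rem}
In Theorem \ref{discrete}, the algebra cannot be replaced by its primitive ideal space. Let $G=\Z^2$, and let both edges of $\Omega$ have irrational slope. Apart from the fixed point, $M$ then has three orbit closures, those of $S$ and of two half-planes, and all stabilisers away from the fixed point are trivial. By Theorem \ref{williams}, $\Prim\W(S)$ consists of a torus and three further points, and its topology does not depend on the slopes.
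\end{rem}

\end{document}
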